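# The maximal torsion in CH² of products of Severi–Brauer varieties and of quadric surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest order of the torsion subgroup of $\mathrm{CH}^2$ for products of $n$ Severi–Brauer varieties of prime degree $p$, and for products of $n$ quadric surfaces with prescribed discriminants. The results hold for all $n$ and $p$, in every characteristic.

## 1. Introduction

Write $\operatorname{Tors}(X)$ for the torsion subgroup of $\mathrm{CH}^2(X)$. Following Baek [B1], let $\mathcal M(\mathsf C_n)$, $\mathcal M(\mathsf{SB}_n)$ and $\mathcal M(\mathsf Q_n)$ be its largest order, over all fields, for products of $n$ conics, Severi–Brauer surfaces and smooth quadric surfaces respectively.

### Previous results

Peyre [Pe] proved $\mathcal M(\mathsf C_3)=2$. Izhboldin and Karpenko proved $\mathcal M(\mathsf{SB}_2)=3$ [IK2] and $\mathcal M(\mathsf Q_2)=2$ [IK1, IK3]. Certain generic products of conics are treated in [B2]. The strongest results I know for the maxima in general are those stated in [B1]:

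* $\mathcal M(\mathsf Q_n)\ge \mathcal M(\mathsf C_n)=2^{2^n-1-\binom{n+1}2}$, and every $(\mathbb Z/2)^r$ with $r\le5$ occurs for four conics.
* $\mathcal M(\mathsf{SB}_n)\ge 3^{2^n+4\binom n3-n-1}$, and $\mathcal M(\mathsf{SB}_3)=3^8$.
* For three quadric surfaces with the same discriminant, $|\operatorname{Tors}(X)|\le 2^6$.

### New results

Put
$$\nu_p(n)=\frac{p^n-1}{p-1}-\binom{n+1}{2}.$$

**Theorem A.** *Let $p$ be a prime.*

1. *If $X$ is a product of $n$ Severi–Brauer varieties of algebras of degree $p$, then $|\operatorname{Tors}(X)|$ divides $p^{\nu_p(n)}$.*
2. *For every field $k$ and every $0\le r\le\nu_p(n)$, there is such a product over an extension of $k$ with $\operatorname{Tors}(X)\cong(\mathbb Z/p)^r$.*

*In particular, $\mathcal M(\mathsf{SB}_n)=3^{(3^n-1)/2-\binom{n+1}2}$.*

For $n=4,5,6$ the exponents are $30,106,343$, against the lower bounds $27,66,137$ of [B1]. For $n=3$ the theorem corrects [B1]: the maximum is $3^7$, not $3^8$. Remark 5.3 gives an explicit relation among the eight classes used there. For $p=2$ the maximum agrees with Baek's.

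**Theorem B.** *Given separable extensions $L_1,\dots,L_n$ of degree at most $2$ of a field, put*
$$\delta=2^n-n-1-\#\{i<j: L_i=L_j\}.$$

1. *If $X$ is a product of smooth quadric surfaces with discriminant fields $L_1,\dots,L_n$, then $|\operatorname{Tors}(X)|$ divides $2^\delta$.*
2. *For any such extensions $L_i$ of a field $k$, there are a regular extension $F/k$ and a product $X$ of quadric surfaces over $F$, with discriminant fields $L_iF$, such that $\operatorname{Tors}(X)\cong(\mathbb Z/2)^\delta$.*

*In particular, $\mathcal M(\mathsf Q_n)=2^{2^n-n-1}$.*

For three quadric surfaces with the same discriminant, this replaces the bound $2^6$ by the sharp bound $2$.

Theorem A rests on a description of the largest torsion for every prescribed collection of indices (Theorem 5.1). That description also gives the following.

**Theorem C.** *Let $X=\prod_{i=1}^n\mathrm{SB}(A_i)$ with $\deg A_i=p$, and let $V\subset \operatorname{Br}F$ be generated by the $A_i$. Call $v\in V\setminus0$ indecomposable if it is not a sum $u+u'$ of nonzero elements of $V$ with $\operatorname{ind}v=\operatorname{ind}u\cdot\operatorname{ind}u'$.*

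1. *Let $p$ be odd. Let $s$ be the number of lines in $V$ spanned by indecomposable elements, and let $t$ be the dimension of the span of $\{v^2:\operatorname{ind}v=p\}$ in $\operatorname{Sym}^2V$. Then $\operatorname{Tors}(X)$ is a quotient of $(\mathbb Z/p)^{s-t}$. Equality holds for a suitable product with the same indices.*
2. *For $p=2$, the group $\operatorname{Tors}(X)$ is killed by $4$. There is a product of $14$ conics for which it has an element of order $4$.*

Thus the torsion of a product of conics need not be elementary abelian, contrary to a statement in [B1, §1]. No result of [B1] is used below.

The strategy of passing to generic varieties, where the topological filtration is controlled by the gamma filtration, is due to Karpenko [K] and Izhboldin–Karpenko [IK2, IK3]. The use of a Weil restriction of a generalized Severi–Brauer variety for two quadrics is suggested in [B1, Remark 5.4].

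## 2. Standard facts

Varieties are quasi-projective and geometrically integral. A bar over a variety denotes extension to a separable closure. For a finite separable extension $M/F$, we write $N_{M/F}$ and $\operatorname{Tr}_{M/F}$ for the push-forwards on Chow groups and on $K=K_0$.

**Filtrations.** In a $\lambda$-ring with a rank homomorphism, $\Gamma^d$ is the span of the products $\gamma^{d_1}(\xi_1)\cdots\gamma^{d_q}(\xi_q)$ with $\operatorname{rk}\xi_j=0$ and $\sum d_j\ge d$.

For a smooth variety $Z$, let $T^d(Z)\supset\Gamma^d(Z)$ be the topological filtration of $K(Z)$, with graded ring $\operatorname{gr}K(Z)$. There is a surjective graded ring homomorphism $\mathrm{CH}(Z)\to\operatorname{gr}K(Z)$, compatible with flat pull-backs and norms. It sends $c_d(\xi)$ to the class of $\gamma^d(\xi-\operatorname{rk}\xi)$. In degrees $1$ and $2$ it is bijective, with inverses $c_1$ and $-c_2$. See [F, Examples 15.1.5, 15.3.6] and [K, §2]. We identify $\mathrm{CH}^2=T^2/T^3$.

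**K-theory.** Let $X$ be a product of Severi–Brauer varieties or of quadric surfaces, so that $\bar X$ is a product of projective spaces. Put $\Lambda=\operatorname{Pic}\bar X$ and $J=T^1(\bar X)$. Then $T^d(\bar X)=J^d$. For $a\in\Lambda$, let $x^a\in K(\bar X)$ be the class of the corresponding line bundle, and let $F_a$ be the field of definition of $a$.

As for any smooth projective variety, there is an exact sequence
$$0\to\operatorname{Pic}X_M\to\Lambda^{\operatorname{Gal}(F_s/M)}\xrightarrow{\ \beta\ }\operatorname{Br}M\to\operatorname{Br}X_M .$$
For $M\supset F_a$, the element $\operatorname{ind}(\beta(a)_M)\,x^a$ comes from a vector bundle on $X_M$. By Quillen [Q, §8] and Panin [Pa], $K(X)\to K(\bar X)$ is injective, and $K(X)$ has the basis
$$\operatorname{Tr}_{F_a/F}\big(\operatorname{ind}(\beta(a)_{F_a})\,x^a\big).\tag{2.1}$$
Here $a$ runs over representatives of the Galois orbits of *standard* vectors, meaning those whose coordinate on each factor $\mathbb P^d$ lies in $[0,d]$.

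The group $\operatorname{Tors}(X)$ is the kernel of $\mathrm{CH}^2(X)\to\mathrm{CH}^2(\bar X)$, and $\operatorname{Pic}X$ embeds in $\Lambda$. Hence
$$\operatorname{Tors}(X)=(K(X)\cap J^3)/T^3(X).\tag{2.2}$$

**Index reduction.** Let $\mathrm{SB}_r(A)$ be the variety of right ideals of reduced dimension $r$ in $A$. It has a rational point if and only if $\operatorname{ind}A$ divides $r$. If $A$ and $B$ have exponent dividing $p$, and $r\le\deg A$ is a power of $p$ (possibly $1$), the index reduction formula [Bl, MPW] reads
$$\operatorname{ind}B_{F(\mathrm{SB}_r(A))}=\min\Big(\operatorname{ind}B,\ \min_{0<j<p}r\cdot\operatorname{ind}(B\otimes A^{\otimes j})\Big).\tag{2.3}$$

## 3. Good varieties

Fix a finite Galois extension $L/F$. Call a smooth $F$-variety $Z$ **good** if, for every intermediate field $M$, the group $\operatorname{gr}K(Z_M)$ is spanned by the images of the classes $N_{M'/M}(c)$, where $M\subset M'\subset L$ and $c$ is a monomial in Chern classes on $Z_{M'}$. Descending induction on codimension gives, for good $Z$,
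$$T^3(Z)=\sum_{F\subset M\subset L}\operatorname{Tr}_{M/F}\Gamma^3(Z_M).\tag{3.1}$$
Whenever we replace $F$ by a regular extension $F'$, we replace each intermediate field $M$ by $MF'$ without changing notation.

Let $E$ be an étale $F$-algebra split by $L$, let $\mathcal E$ be a vector bundle of rank $q$ on $Z_E$, and let $r\in\{1,2\}$. Consider the Weil restriction
$$f:P=\mathrm R_{Z_E/Z}\operatorname{Gr}(r,\mathcal E)\to Z.$$
Over $L$ it is a fibre product of Grassmann bundles, with tautological bundles $\mathcal U_\omega$ indexed by the homomorphisms $\omega:E\to L$. Let $\mathcal B$ be the set of monomials
$$\mu=\prod_\omega c_1(\mathcal U_\omega)^{a_\omega}c_2(\mathcal U_\omega)^{b_\omega},\qquad a_\omega+b_\omega\le q-r,$$
where all $b_\omega=0$ if $r=1$. The Galois group permutes $\mathcal B$. Let $M_\mu$ be the fixed field of the stabilizer of $\mu$. The bundle $\bigoplus_\omega\big((\det\mathcal U_\omega)^{\oplus a_\omega}\oplus\mathcal U_\omega^{\oplus b_\omega}\big)$ descends to $P_{M_\mu}$, and its top Chern class $\tilde\mu$ restricts to $\mu$.

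**Lemma 3.1.** *For any smooth $Z$,*
$$\mathrm{CH}(P)=\sum_{\mu\in\mathcal B}N_{M_\mu/F}\big(\tilde\mu\cdot f^*\mathrm{CH}(Z_{M_\mu})\big).$$

*Proof.* Let $z\in Z$ have residue field $\kappa$. The fibre $P_z$ is $\mathrm R_{E\otimes\kappa/\kappa}\operatorname{Gr}(r,q)$. The Galois group of $\kappa$ permutes the products of Schubert cells in $\bar P_z$. Each orbit descends to a stratum that is an affine space over a finite separable extension of $\kappa$. The closures of these strata generate $\mathrm{CH}(P_z)$. Their images in $\mathrm{CH}(\bar P_z)$ are distinct orbit sums of a basis, so $\mathrm{CH}(P_z)\to\mathrm{CH}(\bar P_z)$ is injective.

By Pieri's formula, $\mathcal B$ also restricts to a basis of $\mathrm{CH}(\bar P_z)$. The Galois invariants are therefore spanned by orbit sums of elements of $\mathcal B$. The orbit sum of $\mu$ is the image of $N_{\kappa(z')/\kappa}(\tilde\mu|_{P_{z'}})$ for a point $z'\in Z_{M_\mu}$ above $z$. Hence these norms generate $\mathrm{CH}(P_z)$.

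Now let $W\subset P$ be an integral closed subscheme whose generic point lies over $z$. By the localization sequence, $[W]$ is an integer combination of classes $N_{M_\mu/F}(\tilde\mu\cdot f^*[\overline{\{z'\}}])$, plus a cycle supported over a proper closed subset of $\overline{\{z\}}$. Induction on $\dim f(W)$ finishes the proof. ∎

**Lemma 3.2.** *Let $Z$ be good.*

1. *The variety $P$ above is good, as is every vector bundle or Grassmann bundle over $Z$.*
2. *If the generic fibre of a dominant morphism of varieties $Z\to Y$ is a smooth variety, then it is good over $F(Y)$.*
3. *Let $F\subset M\subset L$, and let $A$ be a central simple $M$-algebra whose class vanishes in $\operatorname{Br}Z_M$. Put $Y=\mathrm R_{M/F}\mathrm{SB}_r(A)$. If $M=F$ or $r\le2$, then $Z_{F(Y)}$ is good.*

*Proof.* For $P$, apply Lemma 3.1 over each intermediate field and use the projection formula. The Chow ring of a vector bundle or Grassmann bundle is generated by Chern classes over that of the base. This proves (1). Restriction to a generic fibre is surjective on Chow groups, which proves (2). In (3), $Z\times Y\to Z$ is the Weil restriction of a Grassmann bundle on $Z_M$, so (1) and (2) apply. ∎

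## 4. Homomorphisms that vanish on Γ³

Let $V$ be a finite-dimensional $\mathbb F_p$-vector space. An **index function** is a map $m:V\to\{1,p,p^2,\dots\}$ such that

* $m(v)=1$ if and only if $v=0$;
* $m(jv)=m(v)$ for $p\nmid j$;
* $m(u+v)$ divides $m(u)m(v)$.

Indecomposable vectors are defined as in Theorem C, with $m$ in place of $\operatorname{ind}$.

Let $\Lambda$ be an abelian group with a homomorphism $a\mapsto\bar a$ to $V$. In the group ring $\mathbb Z[\Lambda]$, with basis $e^a$, let $\mathbb Z[\Lambda]_m$ be the span of the elements $w_a=m(\bar a)e^a$. It is a subring. It is also a $\lambda$-subring: for $r=m(\bar a)$ we have $\lambda^jw_a=\binom rje^{ja}$, and $r$ divides $\binom rj$ when $p\nmid j$. The rank is the augmentation.

Consider the following relations on a family $(g_v)_{v\in V}$ in an abelian group $G$:

* **(R1)** $\dfrac{m(u)m(v)}{m(u+v)}\,g_{u+v}=m(u)g_v+m(v)g_u$;
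* **(R2)** $g_{jv}=j^2g_v$ for all integers $j>0$ prime to $p$;
* **(R3)** $p\,g_v=0$ if $m(v)>2$.

Taking $u=v=0$ in (R1) gives $g_0=0$.

**Lemma 4.1.** *Assume (R1)–(R3). The additive map $\phi:\mathbb Z[\Lambda]_m\to G$ given by $w_a\mapsto g_{\bar a}$ satisfies*
$$\phi(\xi\eta)=\operatorname{rk}(\xi)\phi(\eta)+\operatorname{rk}(\eta)\phi(\xi)\tag{4.1}$$
*and vanishes on $\Gamma^3$.*

*Proof.* On basis elements, (4.1) is (R1). So $\phi$ kills $I^2$, where $I$ is the ideal of elements of rank zero. For $d\geq1$ the operation $\gamma^d$ is additive on $I$ modulo $I^2$. It therefore suffices to treat
$$\gamma^d(w_a-r)=\binom rd(e^a-1)^d,\qquad r=m(\bar a)\ge d\ge3.$$
By (R2), its image is
$$\Big(\sum_{0\le j\le d,\ p\nmid j}(-1)^{d-j}\frac1r\binom rd\binom dj j^2\Big)g_{\bar a}.$$
For $j\ge1$ we have $\frac1r\binom rd\binom djj^2=j\binom{r-1}{j-1}\binom{r-j}{d-j}$. By (R3), we may therefore include the terms with $p\mid j$. The complete sum is zero, because $\sum_j(-1)^{d-j}\binom djj^2=0$ for $d\ge3$. ∎

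**Example 4.2.** Let $v_0$ be indecomposable. Put $g_{jv_0}=j^2\in\mathbb F_p$, and put $g_u=0$ off the line $\mathbb F_pv_0$. This family satisfies (R1)–(R3).

Only (R1) with $u,v\ne0$ needs checking. Its right side is zero. On the left, either $g_{u+v}=0$, or $u+v$ is indecomposable and the coefficient is divisible by $p$.

## 5. Severi–Brauer varieties

In this section "good" refers to $L=F$. Let $X=\prod_{i=1}^n\mathrm{SB}(A_i)$ with $\deg A_i=p$.

If one class $[A_i]$ lies in the group generated by the others, then $X$ is a projective bundle over the product of the other factors. Removing that factor does not change $\operatorname{Tors}(X)$. Since $\nu_p(n)$ is nondecreasing in $n$, we may assume that the $[A_i]$ are linearly independent.

Let $l_1,\dots,l_n$ be the hyperplane classes in $\Lambda$. Then $\operatorname{Pic}X=p\Lambda$, and $\beta$ identifies $\Lambda/p\Lambda$ with $V$. Put $v_i=\bar l_i$. The function $m=\operatorname{ind}$ is an index function with $m(v_i)=p$.

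Let $G(m)$ be the abelian group with generators $g_v$ $(v\in V)$, subject to (R1)–(R3) and

* **(R4)** $g_{v_1}=\dots=g_{v_n}=0$ if $p=2$.

**Theorem 5.1.** *There is a homomorphism*
$$\rho:G(m)\to\mathrm{CH}^2(\bar X)/p^2,\qquad g_{\bar a}\mapsto\binom{m(\bar a)}2a^2,$$
*and $\operatorname{Tors}(X)$ is a quotient of $\ker\rho$. If $X$ is good, then $\operatorname{Tors}(X)\cong\ker\rho$.*

*Proof.* Let $D\subset\mathrm{CH}^2(X)$ be spanned by the products of two divisor classes. It is generated by the $(pl_i)(pl_j)$ with $i\le j$, and the squares vanish if $p=2$. So $D$ maps isomorphically onto $p^2\mathrm{CH}^2(\bar X)$, and
$$\operatorname{Tors}(X)\cong\ker\big(\mathrm{CH}^2(X)/D\to\mathrm{CH}^2(\bar X)/p^2\big).\tag{5.1}$$

*The surjection.* Let $c:K(X)\to\mathrm{CH}^2(X)/D$ be $c_2$ modulo $D$. It is additive, surjective, and zero on line bundles. By the splitting principle, it satisfies (4.1), as well as
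$$c(\psi^jW)=j^2c(W),\qquad c(\lambda^2W)=(\operatorname{rk}W-2)\,c(W)$$
for vector bundles $W$. Here the $\psi^j$ are the Adams operations.

Put $W_a=m(\bar a)x^a$. By (4.1), $c(W_a)$ depends only on $\bar a$. The formulas above show that these elements satisfy (R1) and (R2). They satisfy (R4), because for $p=2$ the class $W_{l_i}$ comes from a curve.

We check (R3). The class $\psi^pW_a$ is a multiple of a line bundle, so $p^2c(W_a)=0$. If $p$ is odd, (R2) with $j=p+1$ gives $p(p+2)c(W_a)=0$, and hence $pc(W_a)=0$. If $p=2$ and $r=m(\bar a)\ge4$, then $\lambda^2W_a$ is a multiple of a line bundle. This gives $(r-2)c(W_a)=0$, and hence $2c(W_a)=0$.

We obtain a surjection $\alpha:G(m)\to\mathrm{CH}^2(X)/D$ with $\alpha(g_{\bar a})=c(W_a)$. Its composite with restriction to $\bar X$ is $\rho$. By (5.1), it remains to show that $\alpha$ is injective when $X$ is good.

*Injectivity.* Consider the surjective $\lambda$-homomorphism $\mathbb Z[\Lambda]_m\to K(X)$ given by $w_a\mapsto W_a$. Its kernel contains
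$$\theta_i=(e^{l_i}-1)^p=\gamma^p(w_{l_i}-p).$$
The product $w_a\theta_i$ equals $w_{a+pl_i}\pm w_a$ plus an integer combination of the $w_{a+jl_i}$ with $0<j<p$. So the quotient by the ideal $(\theta_1,\dots,\theta_n)$ is spanned by the $w_a$ with $a$ standard. These map to the basis (2.1), so that ideal is the whole kernel.

Apply Lemma 4.1 with $G=G(m)$. We have $\phi(\theta_i)=0$, by that lemma if $p\ge3$ and by (R4) if $p=2$. By (4.1), $\phi$ factors through $K(X)$. There it kills line bundles, $T^1\cdot T^1$ and $\Gamma^3$.

If $X$ is good, then $\Gamma^3=T^3$, so $\phi$ induces a map $\mathrm{CH}^2(X)/D\to G(m)$. The class $c_2(W_a)$ is represented in $T^2/T^3$ by $\det W_a+m(\bar a)-1-W_a$, which $\phi$ sends to $-g_{\bar a}$. Thus $\phi\alpha=-\mathrm{id}$. ∎

**Proposition 5.2.** *Let $k$ be a field. Every index function $m$ on $\mathbb F_p^n$ that takes the value $p$ on the standard basis is realized by a good product $X$ over an extension of $k$.*

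*Proof.* Choose an extension $k'/k$ with $n$ independent Galois characters $\chi_i$ of order $p$. Over $F=k'((t_1))\cdots((t_n))$, take the cyclic algebras $A_i=(\chi_i,t_i)$. Their index function is $m'(v)=p^{\#\operatorname{supp}v}$, so $m'\ge m$.

Put $y_i=x^{l_i}-1$. By (2.1), $K(X)$ has a basis of products whose $i$-th factor is $1$ or $py_i^d$ with $0<d<p$. The element $py_i^d$ is an integer combination of $\gamma^d(py_i)=\binom pdy_i^d$ and $(py_i)^d$, so it lies in $\Gamma^d$. Hence $T^d\subset K(X)\cap J^d\subset\Gamma^d$ for all $d$, and $X$ is good.

Now treat each $v\neq0$ in turn: pass to the function field of $\mathrm{SB}_{m(v)}(A)$, where $A$ has class $v$. By Lemma 3.2, $X$ stays good. By (2.3) and the inequality $m(v)m(u+jv)\ge m(u)$, the index function stays $\ge m$. The index of $v$ becomes $m(v)$. At the end the index function is $m$. ∎

Let $\Pi\subset V\setminus0$ contain the $v_i$ and be stable under nonzero scalars. Let $|v|$ be the least number of elements of $\Pi$ with sum $v$. Then $m_\Pi(v)=p^{|v|}$ is an index function, and its indecomposable vectors are exactly the elements of $\Pi$.

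### Proof of Theorem C(1)

Let $p$ be odd. By (R3), $G(m)$ is an $\mathbb F_p$-vector space. By (R1), $g_v=0$ for decomposable $v$. By (R2), $G(m)$ is therefore spanned by one generator for each indecomposable line. Example 4.2 shows that these generators are independent, so $\dim G(m)=s$.

Here $\mathrm{CH}^2(\bar X)=\operatorname{Sym}^2\Lambda$. We have $\rho(g_{\bar a})=0$ if $m(\bar a)\ge p^2$, and $\rho(g_{\bar a})=p\frac{p-1}2a^2$ if $m(\bar a)=p$. So the image of $\rho$ has dimension $t$. Theorem 5.1 and Proposition 5.2 finish the proof. ∎

### Proof of Theorem A for odd p

The $\binom{n+1}2$ vectors $v_i$ and $v_i+v_j$ $(i<j)$ span distinct lines, and their squares form a basis of $\operatorname{Sym}^2V$. Each of them either has index $p$ or is decomposable. If $q$ of them are decomposable, then
$$s\le\frac{p^n-1}{p-1}-q,\qquad t\ge\binom{n+1}2-q.$$
Hence $s-t\le\nu_p(n)$, which proves (1).

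For (2), let $\Pi$ consist of the nonzero vectors on these $\binom{n+1}2$ lines and on $r$ further lines. For $m_\Pi$ we have $s-t=r$. Take a good product with this index function. ∎

### Proof of Theorem A for p = 2

For a conic $C$, the surface $C\times C$ is a quadric of trivial discriminant and a projective bundle over $C$. So (1) is the case $L_1=\dots=L_n=F$ of Theorem B(1), which is proved independently in §6.

For (2), let $\Pi$ consist of all vectors of weight $1$ or $2$, together with $r$ further nonzero vectors chosen in order of increasing weight. By (R1) and induction on $|v|$, the group $G(m_\Pi)$ is generated by the $g_v$ with $v\in\Pi$.

Each $v\in\Pi$ of weight at least $2$ has the form $v'+v_i$ with $v'\in\Pi$. Then (R1) gives $2g_v=2g_{v'}+2g_{v_i}$. By (R4) and induction, $2g_v=0$. Example 4.2, applied to each $v_0\in\Pi\setminus\{v_1,\dots,v_n\}$, now gives
$$G(m_\Pi)\cong(\mathbb Z/2)^{\binom n2+r}.$$
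The image of $\rho$ is spanned by the classes $2l_il_j$ with $i<j$, and has dimension $\binom n2$. So $\ker\rho\cong(\mathbb Z/2)^r$. ∎

### Proof of Theorem C(2)

If $m(v)=2$, then (R1) with $u=v$ gives $4g_v=0$. Together with (R3), this shows that $4G(m)=0$.

For the example we use the columns of the parity-check matrix of the double-error-correcting BCH code:
$$\Pi=\{(b,b^3):b\in\mathbb F_{128}^\times\}\subset\mathbb F_{128}^2.$$
Let $V$ be the $\mathbb F_2$-span of $\Pi$, of dimension $n\le14$, and choose its basis $v_i$ in $\Pi$. Two distinct elements $b,b'\in\mathbb F_{128}$ are determined, up to order, by $b+b'$ and $b^3+b'^3$. Hence no nonempty set of at most four elements of $\Pi$ has sum zero.

Consider the free $\mathbb Z/4$-module with basis $\epsilon_v$ for $v\in\Pi\setminus\{v_1,\dots,v_n\}$, and set $\epsilon_{v_i}=0$. Define a family in it by

* $g_v=\epsilon_v$ for $v\in\Pi$;
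* $g_{u+v}=2\epsilon_u+2\epsilon_v$ for distinct $u,v\in\Pi$;
* $g_v=0$ for all other $v$.

This is well defined and satisfies (R2)–(R4) for $m_\Pi$. Relation (R1) is immediate if $u=0$, if $v=0$, or if $|u|=|v|=1$. In the remaining case, $|u|+|v|\ge3$ and the right side of (R1) vanishes. The coefficient on the left is divisible by $4$ when $|u+v|=1$, and by $2$ when $|u+v|=2$. So the left side vanishes too.

Thus $G(m_\Pi)$ surjects onto $(\mathbb Z/4)^{113}$, and its subgroup of elements killed by $2$ has index at least $2^{113}$. The image of $\rho$ lies in the span of the $2l_il_j$, so $\ker\rho$ has index at most $2^{\binom{14}2}=2^{91}$. Therefore $\ker\rho$ contains an element of order $4$. Apply Theorem 5.1 and Proposition 5.2, adding split conics if $n<14$. ∎

**Remark 5.3.** Let $p=n=3$ and $m(v)=3$ for all $v\ne0$. The proof of [B1, Proposition 4.2] considers eight classes, but checks only that the subgroups they generate intersect trivially in pairs. Here is a linear relation among them.

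Put $\xi=3y_1y_2y_3$, and let $s_1,s_2,s_3$ be the elementary symmetric functions of the $y_i$. Work modulo $T^3$, which contains $9J^3=(3J)(3J^2)$. Duality acts trivially on $T^2/T^3$ and sends $y_i$ to $-y_i+y_i^2$.

Applied to $\xi y_iy_j$ with $i\ne j$, duality gives $2\xi y_iy_j\equiv\xi s_3$. Summing over the three pairs gives $\xi s_2\equiv0$. Applied to $\xi$, it gives $\xi(2-s_1+s_2-s_3)\equiv0$. Hence
$$3y_1y_2y_3\,(1+y_1+y_2+y_3+y_1y_2y_3)\in T^3(X).$$
The five summands are five of the eight classes of [B1].

## 6. Quadric surfaces: the upper bound

### Notation

Let $X=X_1\times\dots\times X_n$ be a product of smooth quadric surfaces. Each $X_i$ is the Weil restriction of a conic over its quadratic étale discriminant algebra.

Let $l_i,l_i'$ be the ruling classes of $\bar X_i=\mathbb P^1\times\mathbb P^1$. They span $\Lambda_i=\operatorname{Pic}\bar X_i$, and the discriminant field $L_i$ is the field of definition of $l_i$. Let $x_i,x_i'$ be the corresponding classes in $K(\bar X)$. They satisfy $(x_i-1)^2=(x_i'-1)^2=0$. The classes $h_i=l_i+l_i'$ and $z_i=x_ix_i'$ are defined over $F$.

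The Brauer class $\beta_i=\beta(l_i)=\beta(l_i')\in\operatorname{Br}L_i$ has index at most $2$. Hence
$$P_i:=\mathbb Zh_i+\mathbb Z\,2l_i\subset\operatorname{Pic}\big((X_i)_{L_i}\big).$$
For $S\subset\{1,\dots,n\}$, let $L_S$ be the compositum of the $L_i$ with $i\in S$. Put
$$X_S=\prod_{i\in S}X_i,\qquad x_S=\prod_{i\in S}x_i,\qquad l_S=\sum_{i\in S}l_i,\qquad\beta_S=\sum_{i\in S}\beta_i\in\operatorname{Br}L_S.$$
Let $\mathcal S$ consist of all subsets of size at least $3$ and all pairs $\{i,j\}$ with $L_i\ne L_j$. Then $|\mathcal S|=\delta$.

### Step 1: removing redundant factors

Suppose that some $\beta_j$ is a sum, possibly empty, of other classes $\beta_i$ with $L_i=L_j$. Let $X'$ be the product of the factors other than $X_j$. Then $\beta_j$ vanishes in $\operatorname{Br}X'_{L_j}$. So the projection $f:X\to X'$ is a quadratic Weil restriction of the projectivization of a rank $2$ bundle.

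We claim that $f^*:\operatorname{Tors}(X')\to\operatorname{Tors}(X)$ is onto. If $L_j=F$, this follows from the projective bundle theorem. Otherwise, let $\zeta,\zeta'$ be the two tautological divisor classes on $X_{L_j}$. By Lemma 3.1, every element of $\mathrm{CH}^2(X)$ has the form
$$f^*\alpha+N_{L_j/F}(\zeta\cdot f^*\alpha')+q\,\widetilde{\zeta\zeta'},\qquad \alpha\in\mathrm{CH}^2(X'),\ \alpha'\in\operatorname{Pic}X'_{L_j},\ q\in\mathbb Z.$$
The classes $1,\zeta,\zeta',\zeta\zeta'$ form a basis of $\mathrm{CH}(\bar X)$ over $\mathrm{CH}(\bar X')$. So if this element is torsion, then $q=0$, $\alpha'=0$, and $\alpha$ is torsion. This proves the claim.

Removing a factor does not increase $|\mathcal S|$. We may therefore assume:

$(*)$ *Classes $\beta_i$ with the same field $L_i$ are linearly independent over $\mathbb F_2$.*

The classes with $L_i=F$ are then independent, and the Galois invariants of $\Lambda_i$ are $\mathbb Zh_i$ when $L_i\ne F$. The exact sequence of §2 gives $\operatorname{Pic}X=\bigoplus_i\operatorname{Pic}X_i$.

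### Step 2: a torsion-free subgroup

Put $\mathcal K=K(X)/T^3(X)$, which contains $\mathrm{CH}^2(X)$. Let $\mathcal K_S\subset\mathcal K$ be the image of $K(X_S)$. For $i<j$, put
$$\mathcal D_{ij}=\operatorname{Pic}X_i\cdot\operatorname{Pic}X_j+N_{L_iL_j/F}(P_i\cdot P_j)\subset \mathrm{CH}^2(X),$$
and let $\mathcal D=\sum_i\mathcal K_{\{i\}}+\sum_{i<j}\mathcal D_{ij}$. Then $\mathcal D$ contains $\operatorname{Pic}X\cdot\operatorname{Pic}X$. It also contains $N_{M/F}(P_i\cdot P_j)$ for every finite separable $M\supset L_iL_j$, including when $i=j$.

Each $\mathcal D_{ij}$ embeds in $\Lambda_i\otimes\Lambda_j$. To see this, consider two cases.

* If $L_i\ne L_j$ or $L_i=L_j=F$, the two fields are linearly disjoint. So $N_{L_iL_j/F}(bb')=N_{L_i/F}(b)\,N_{L_j/F}(b')$ for $b\in P_i$ and $b'\in P_j$. Thus $\mathcal D_{ij}$ is the image of $\operatorname{Pic}X_i\otimes\operatorname{Pic}X_j$, which embeds in $\Lambda_i\otimes\Lambda_j$.
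* If $L_i=L_j\ne F$, the projection formula shows that $\mathcal D_{ij}$ is generated by $h_ih_j$ and $N_{L_i/F}(2l_i\cdot2l_j)$. Their images $h_ih_j$ and $4(l_il_j+l_i'l_j')$ are independent.

We have
$$K(\bar X)/J^3=\mathbb Z\oplus\bigoplus_iT^1(\bar X_i)\oplus\bigoplus_{i<j}\Lambda_i\otimes\Lambda_j.\tag{6.1}$$
Since each $K(X_i)$ embeds in $K(\bar X_i)$, it follows that $\mathcal D$ embeds in (6.1).

### Step 3: each subset contributes at most a factor 2

For $|S|\ge2$, put
$$r_S=\operatorname{ind}\beta_S,\qquad w_S=\operatorname{Tr}_{L_S/F}(r_Sx_S),\qquad \mathcal D_{<S}=\mathcal D+\sum_{U\subsetneq S}\mathcal K_U.$$

**Lemma 6.1.** *We have $\mathcal K_S\subset\mathcal D_{<S}+\mathbb Zw_S$ and $2w_S\in\mathcal D_{<S}$.*

*Proof.* For $\xi\in K(X)$, the class of $(z_i-1)\xi$ in $\mathcal K$ is $\operatorname{rk}(\xi)(z_i-1)+h_i\,c_1(\xi)$, which lies in $\mathcal D$. Also $x_i'=z_ix_i^{-1}$. By (2.1) and the projection formula, $\mathcal K_S$ is therefore generated modulo $\mathcal D_{<S}$ by the elements
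$$\operatorname{Tr}_{L_S/F}\Big(r_S\prod_{i\in S}x_i^{\pm1}\Big).\tag{6.2}$$

Fix $i\in S$ and a monomial $\mu=\prod_{j\in S\setminus i}x_j^{\pm1}$. Since $x_i+x_i^{-1}=2$, we have
$$r_S\mu x_i+r_S\mu x_i^{-1}=2r_S\mu.$$
Over $L_S$, the class $\beta_{S\setminus i}=\beta_S+\beta_i$ has index dividing $2r_S$. So $2r_S\mu$ lies in $K((X_{S\setminus i})_{L_S})$, and its transfer lies in $\mathcal D_{<S}$. Changing the sign of one exponent in (6.2) thus changes the sign of the element modulo $\mathcal D_{<S}$. This proves the first assertion.

For the second, choose $j\in S$ and consider the following element of $T^2(X_{L_S})$:
$$(r_Sx_S-r_S)(2-2x_j^{-1})=2r_Sx_S-2r_Sx_{S\setminus j}-r_S(2-2x_j^{-1}).$$
The transfers of the last two terms lie in $\mathcal D_{<S}$. Therefore
$$2w_S\equiv N_{L_S/F}\big((r_Sl_S)\cdot(2l_j)\big)\pmod{\mathcal D_{<S}}.\tag{6.3}$$
If $r_S$ is even, then $r_Sl_S\in\sum_{i\in S}P_i$, so the right side lies in $\mathcal D$.

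Suppose $r_S=1$. By $(*)$, the fields $L_i$ with $i\in S$ are not all equal. We may therefore choose $j$ so that $q=[L_S:L_j]$ is even. Then $N_{L_S/L_j}(l_S)=\sum_{i\in S}b_i$, where
$$b_i=\begin{cases}q\,l_i\in P_i&\text{if }L_i\subset L_j,\\ (q/2)\,h_i\in\operatorname{Pic}X_i&\text{otherwise.}\end{cases}$$
The right side of (6.3) equals $\sum_iN_{L_j/F}(b_i\cdot2l_j)$. Each term lies in $\mathcal D$: directly in the first case, and by the projection formula in the second. ∎

### Step 4: pairs with equal discriminants

Let $\mathcal D'$ be generated by $\mathcal D$ and the $w_{\{i,j\}}$ with $L_i=L_j$. We show that $\mathcal D'$ still embeds in (6.1). For such a pair, $(*)$ gives $r_{\{i,j\}}\in\{2,4\}$.

If $r_{\{i,j\}}=4$, the identity $4x_ix_j=(2x_i-2)(2x_j-2)+4x_i+4x_j-4$ shows that $w_{\{i,j\}}\in\mathcal D$.

If $r_{\{i,j\}}=2$, the component of $w_{\{i,j\}}$ in $\Lambda_i\otimes\Lambda_j$ is not in the image of $\mathcal D_{ij}$:

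* For $L_i=F$, this component is $2l_il_j$. But $\operatorname{Pic}X_i\otimes\operatorname{Pic}X_j=P_i\otimes P_j$, and every element of that group has coefficient sum divisible by $4$.
* For $L_i\ne F$, it is $2(l_il_j+l_i'l_j')$, which is not an integer combination of $h_ih_j$ and $4(l_il_j+l_i'l_j')$.

The components of $w_{\{i,j\}}$ belonging to other pairs are zero, and $2w_{\{i,j\}}\in\mathcal D$ by Lemma 6.1. So an element of $\mathcal D'$ that vanishes in (6.1) lies in $\mathcal D$, and is therefore zero. In particular, $\mathcal D'$ is torsion-free.

Now adjoin to $\mathcal D'$ the elements $w_S$ with $S\in\mathcal S$, in order of increasing $|S|$. By Lemma 6.1, each step has index $1$ or $2$, and the final group is $\mathcal K$. Since $\operatorname{Tors}(X)$ embeds in $\mathcal K/\mathcal D'$, its order divides $2^\delta$. This proves Theorem B(1). ∎

## 7. Quadric surfaces: sharpness

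Let $L_1,\dots,L_n$ be given over $k$, and let $L$ be their compositum. "Good" now refers to $L$. We keep the notation of §6 and the convention of §3 on regular extensions.

**Proposition 7.1.** *Over a regular extension $F/k$ there is a good product $X$ of quadric surfaces with the prescribed discriminant fields such that*
$$\operatorname{ind}(\beta_S)_M=2\qquad\text{whenever }S\ne\emptyset\text{ and }L_S\subset M\subset L.$$

*Proof.* Let $E_i=L_i$ if $L_i\ne k$, and let $E_i=k\times k$ otherwise. Put $E=\prod E_i$.

Let $\mathbb A^6$ be the space of ternary quadratic forms. The universal conic $\mathcal C\subset\mathbb P^2\times\mathbb A^6$ is a vector bundle over $\mathbb P^2$. Hence $\mathrm R_{E/k}\,\mathcal C$ is a vector bundle over $\mathrm R_{E/k}\mathbb P^2$, and it is good by Lemma 3.2(1).

Let $X=\prod X_i$ be the generic fibre of $\mathrm R_{E/k}\,\mathcal C\to\mathrm R_{E/k}\mathbb A^6$, and let $F$ be its base field. Then $X$ is good, and each $X_i$ is a form of $\mathbb P^1\times\mathbb P^1$ whose rulings have field of definition $L_i$.

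Over $L$, the variety $X$ is a product of $2n$ conics with algebraically independent coefficients. Their Brauer classes $\beta(l_i),\beta(l_i')$ are linearly independent. Indeed, in a putative relation one can specialize all but one of the conics to split conics, and a generic conic is not split.

Next pass successively to the function fields of Severi–Brauer varieties of the classes $\beta(h_i)\in\operatorname{Br}F$. By Lemma 3.2(3), $X$ stays good. Now $h_i\in\operatorname{Pic}X_i$, and it embeds $X_i$ in $\mathbb P^3$ as a quadric. By (2.3), the only relations introduced over $L$ are those generated by $\beta(l_i)+\beta(l_i')=0$. So $(\beta_S)_L\ne0$ for all $S\neq\emptyset$.

Finally, for each nonempty $S$ in turn, choose an $L_S$-algebra $A_S$ of degree $2^{|S|}$ and class $\beta_S$. Pass to the function field of $Y=\mathrm R_{L_S/F}\mathrm{SB}_2(A_S)$. Again $X$ stays good, and $\beta_S$ acquires index at most $2$ over $L_S$. The variety $Y_L$ is a product of varieties $\mathrm{SB}_2$ of algebras of exponent at most $2$. By (2.3), all the classes $(\beta_U)_L$ with $U\ne\emptyset$ remain nonzero. ∎

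Fix such an $X$. Identify $V=\mathbb F_2^n$ with the set of subsets of $\{1,\dots,n\}$, with addition given by symmetric difference. For $a=\sum(a_il_i+a_i'l_i')\in\Lambda$, put
$$\bar a=\{i:a_i+a_i'\text{ is odd}\},\qquad U(a)=\{i:a_i\ne a_i'\}\supset\bar a.$$
Then $F_a=L_{U(a)}$, and $\beta(a)$ is the restriction of $\beta_{\bar a}$.

For $F\subset M\subset L$, define
$$m_M(\emptyset)=1,\qquad m_M(S)=2[ML_S:M]\quad(S\ne\emptyset).$$
Since $L_{S+S'}\subset L_SL_{S'}$, we have $m_M(S+S')\le\frac12m_M(S)m_M(S')$ for nonempty $S,S'$. So $m_M$ is an index function for which every nonzero vector is indecomposable.

Let $\sigma_S:K(\bar X)\to\mathbb Z$ be the sum of the coefficients of those standard basis elements $x^a$ for which $\bar a=S$. This map is Galois invariant.

**Lemma 7.2.** *For $|S|\ge2$ and $F\subset M\subset L$,*
$$\sigma_S(K(X_M))\subset m_M(S)\,\mathbb Z,\qquad\sigma_S(\Gamma^3(X_M))\subset2m_M(S)\,\mathbb Z.$$

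*Proof.* Let $H=\operatorname{Gal}(L/M)$, and let $\mathcal R$ be the $\lambda$-ring of $H$-invariants in $\mathbb Z[\Lambda]_{m_L}$. It has the basis
$$\eta_a=m_L(\bar a)\sum_{b\in Ha}e^b,$$
indexed by the orbits, and $|Ha|=[ML_{U(a)}:M]$.

We use two rank-preserving $\lambda$-homomorphisms on $\mathcal R$. By Proposition 7.1 and §2, the map $e^a\mapsto x^a$ gives a surjection $\pi:\mathcal R\to K(X_M)$. Since $\bar a\subset U(a)$, the map $e^a\mapsto e^{\bar a}$ sends $\mathcal R$ into $\mathbb Z[V]_{m_M}$.

Let $\varepsilon_S(\eta)$ be the coefficient of $e^S$ in the image of $\eta$ under the second map. It is divisible by $m_M(S)$. By Lemma 4.1 and Example 4.2, it is divisible by $2m_M(S)$ when $\eta\in\Gamma^3(\mathcal R)$. As $\pi$ maps $\Gamma^3(\mathcal R)$ onto $\Gamma^3(X_M)$, it suffices to prove
$$\sigma_S(\pi\eta_a)\equiv\varepsilon_S(\eta_a)\pmod{2m_M(S)}.\tag{7.1}$$

From $x_i^{a_i}=(1-a_i)+a_ix_i$ and the same formula for $x_i'$, we get
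$$\sigma_S(\pi\eta_a)=m_L(\bar a)\,|Ha|\prod_{i\in S}q_i\prod_{i\notin S}(1-q_i),\qquad q_i=a_i+a_i'-2a_ia_i'.$$

If $\bar a=S$, both products are odd. Also $\varepsilon_S(\eta_a)=m_L(\bar a)|Ha|$ is a multiple of $m_M(S)$. So (7.1) holds.

If $\bar a\ne S$, then $\varepsilon_S(\eta_a)=0$. Each $i$ in the symmetric difference $S+\bar a$ contributes an even factor. Among these, each $i\in S\setminus U(a)$ contributes $q_i=2a_i(1-a_i)$, a multiple of $4$. So $\sigma_S(\pi\eta_a)$ is divisible by
$$\big(m_L(\bar a)\,2^{|S+\bar a|}\big)\cdot\big(|Ha|\,2^{|S\setminus U(a)|}\big).$$
The second factor is a multiple of $[ML_S:M]$. The first is a multiple of $4$: either $\bar a\ne\emptyset$ and $m_L(\bar a)=2$, or $\bar a=\emptyset$ and $|S+\bar a|=|S|\ge2$. This proves (7.1). ∎

### Proof of Theorem B(2)

For $\xi\in\Gamma^3(X_M)$ and $|S|\geq2$, Lemma 7.2 gives
$$\sigma_S(\operatorname{Tr}_{M/F}\xi)=[M:F]\,\sigma_S(\xi)\in4[ML_S:F]\,\mathbb Z\subset4[L_S:F]\,\mathbb Z.$$
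By (3.1), for each $S\in\mathcal S$ we obtain a homomorphism
$$\phi_S=\frac{\sigma_S}{2[L_S:F]}\bmod2:\quad K(X)/T^3(X)\to\mathbb Z/2.$$

For $U\in\mathcal S$, define $\xi_U$ as follows. If $|U|\ge3$, put
$$\xi_U=\operatorname{Tr}_{L_U/F}\Big(2\prod_{i\in U}(x_i-1)\Big).$$
If $U=\{i,j\}$ with $L_i\ne L_j$, put $\xi_U=2\tau_i\tau_j$, where
$$\tau_i=\begin{cases}x_i-1&\text{if }L_i=F,\\(x_i-1)(x_i'-1)&\text{otherwise.}\end{cases}$$

Each $\xi_U$ is Galois invariant and has even coefficients. So it lies in $K(X)$, by (2.1) and Proposition 7.1. It also lies in $J^3$; for a pair, this holds because at least one of $L_i,L_j$ differs from $F$. By (2.2), each $\xi_U$ defines an element of $\operatorname{Tors}(X)$.

We have $\sigma_S(\xi_U)=0$ unless $S\subset U$. Moreover $\sigma_U(\xi_U)=2[L_U:F]$; for a pair, this uses $[L_iL_j:F]=[L_i:F][L_j:F]$. The matrix $(\phi_S(\xi_U))_{S,U\in\mathcal S}$ is therefore unitriangular, and
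$$(\phi_S)_{S\in\mathcal S}:\operatorname{Tors}(X)\to(\mathbb Z/2)^\delta$$
is surjective. By Theorem B(1) it is an isomorphism.

Choosing the $L_i$ pairwise distinct gives $\mathcal M(\mathsf Q_n)=2^{2^n-n-1}$. ∎
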